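\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lemma}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}
\newtheorem{cor}[thm]{\textbf{Corollary}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\p}{\partial}

\begin{document}
\title{Exact contact embeddings without a Chern class hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parindent=0pt
\parskip=4pt

\begin{abstract}
We show that every Liouville filling of the unit cotangent bundle of a closed simply connected manifold of dimension at least three has torsion first Chern class. Consequently, all exact contact embeddings of such a bundle, into arbitrary exact convex symplectic manifolds, have the same Rabinowitz Floer homology, and none is displaceable. The same holds for rationally inessential manifolds of dimension at least four. For these manifolds, this removes the hypotheses on the first Chern class and the fundamental group from theorems of Cieliebak--Frauenfelder and Cieliebak--Frauenfelder--Oancea.
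\end{abstract}

\tableofcontents

\section{Introduction}

{\bf Exact contact embeddings and fillings.}
We use the terminology of Cieliebak and Frauenfelder \cite{CF}. A connected $2n$-manifold $V$ with a symplectic form $d\lambda$ is {\em exact convex} if it is exhausted by compact domains along whose boundaries the Liouville vector field points outwards. An embedding of a closed connected contact manifold $(\Sigma,\xi)$ as a hypersurface of $V$ is an {\em exact contact embedding} if $\lambda|_\Sigma$ differs from a contact form for $\xi$ by an exact form and $\Sigma$ bounds a compact domain $W$. After adding an exact form to $\lambda$, the domain $W$ is a Liouville domain with contact boundary $(\Sigma,\xi)$. We call any such domain a {\em filling}. The embedding is {\em displaceable} if a compactly supported Hamiltonian isotopy moves $\Sigma$ off itself.

By \cite[Lemma 1.4]{CF} we may assume that $V$ is the completion of a Liouville domain. Then the Rabinowitz Floer homology $HF(\Sigma,V)$ with $\Z_2$-coefficients is defined. It vanishes for displaceable embeddings \cite[Theorem 1.2]{CF} and depends only on $W$ \cite{CFO}. For the unit cotangent bundle $S^*S^n$ with $n\geq4$, it is computed in \cite[Theorem 1.3]{CF} under the hypothesis that $c_1(V)$ vanishes on $\pi_2(V)$. This excludes displaceable embeddings into such $V$.
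\medskip

{\bf Floer homology.}
Throughout, $L$ is a closed connected manifold of dimension $n$, and $S^*L$ carries its standard contact structure. Denote by $\Q^w$ the rational orientation system of $L$. The manifold is {\em rationally inessential} if its fundamental class maps to zero in $H_n(\pi_1L;\Q^w)$. This holds for instance if $\pi_1L$ is finite, or has rational homological dimension less than $n$.

\begin{thm}\label{main}
Assume that $L$ satisfies one of the following conditions.
\begin{description}
\item[(i)] $n\geq3$ and $L$ is simply connected.
\item[(ii)] $n\geq4$ and $L$ is rationally inessential.
\item[(iii)] $n\geq4$ and the universal cover of $L$ is not spin.
\end{description}
Then for every filling $W$ of $S^*L$ the class $c_1(W)$ is torsion and the restriction $H^1(W;\Q)\to H^1(S^*L;\Q)$ is onto. For every exact contact embedding of $S^*L$ into any exact convex symplectic manifold $V$,
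$$
HF_*(S^*L,V)\cong HF_*(S^*L,T^*L)\neq0 .
$$
\end{thm}

The existence of a grading on the left hand side is part of the assertion. Our second result excludes displaceable embeddings for more manifolds, again with no condition on $c_1(V)$.

\begin{thm}\label{disp}
For $n\geq4$, an exact contact embedding of $S^*L$ into an exact convex symplectic manifold $V$ is not displaceable in each of the following cases.
\begin{description}
\item[(a)] $L$ is aspherical. In this case $HF(S^*L,V)\neq0$.
\item[(b)] $H^1(L;\Q)=0$.
\item[(c)] The embedding is injective on fundamental groups.
\end{description}
\end{thm}

Theorem~\ref{main} comes from a statement about general contact manifolds. A {\em grading} of $(\Sigma,\xi)$ is a nowhere vanishing section $\tau$ of $(\det_\C\xi)^{\otimes2}$. It assigns an integer Conley--Zehnder index $\mu^\tau(\gamma)$ to each nondegenerate closed Reeb orbit. We call $(\Sigma,\xi,\tau)$ {\em index-positive} if some nondegenerate contact form satisfies
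$$
|\gamma|:=\mu^\tau(\gamma)+n-3>0
$$
for all closed Reeb orbits $\gamma$. For a filling $W$, let $b(W)\in H^2(W,\Sigma;\Q)$ be the rational obstruction to extending $\tau$ over $W$. Finally, a class $a\in H^*(W;\Q)$ is called {\em null} if the canonical map to equivariant symplectic homology
\begin{equation}\label{canonical}
H^*(W;\Q)\otimes H_*(\C P^\infty;\Q)\longrightarrow SH^{S^1}(W;\Q)
\end{equation}
sends $a\otimes[\C P^j]$ to zero for every $j\geq0$.

\begin{thm}\label{general}
Let $(\Sigma,\xi,\tau)$ be index-positive and let $W_0$ be a filling with $b(W_0)=0$. Then the following holds for every filling $W$.
\begin{description}
\item[(a)] If $1\in H^0(W_0;\Q)$ is null, then $c_1(W)$ is torsion.
\item[(b)] If $a\in H^1(W_0;\Q)$ is null, then $a|_\Sigma$ extends over $W$.
\end{description}
\end{thm}
\medskip

{\bf Applications and discussion.}
For spheres, Theorem~\ref{main} reduces the computation to $V=T^*S^n$. There it is given by \cite[Theorem 1.3]{CF} for $n\geq4$ and by \cite[Theorem 1.10]{CFO} for $n=3$. This yields

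\begin{cor}
For $n\geq3$, every exact contact embedding of $S^*S^n$ into an exact convex symplectic manifold $V$ satisfies
$$
HF_k(S^*S^n,V)=\begin{cases}
\Z_2,& k\in\{-n+\frac12,-\frac12,\frac12,n-\frac12\}+(2n-2)\Z,\\
0,&\text{otherwise}.
\end{cases}
$$
In particular, it is not displaceable.
\end{cor}

\begin{cor}
Let $L$ be as in Theorem~\ref{main}, or aspherical of dimension at least four, and let $S^*L\subset V$ be an exact contact embedding. Then $SH(V;\Z_2)\neq0$, and every compactly supported Hamiltonian diffeomorphism of $V$ has a leafwise intersection point on $S^*L$.
\end{cor}

\textbf{Proof: }
We have $HF(S^*L,V)\neq0$. By Albers and Frauenfelder \cite{AF}, this forces leafwise intersections. By Ritter \cite{Ri}, it is equivalent to $SH(W;\Z_2)\neq0$. Since the transfer map $SH(V)\to SH(W)$ is a unital ring homomorphism, $SH(V;\Z_2)\neq0$.
\hfill$\square$

{\em Remark }(earlier work).
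The closest result is due to Cieliebak, Frauenfelder and Oancea \cite[Theorem 1.17]{CFO}. They exclude displaceable embeddings for $n\geq4$, and for certain $L$ of lower dimension, provided that the embedding is $\pi_1$-injective {\em and} $c_1(V)$ vanishes on $\pi_2(V)$. For simply connected $L$, Oancea and Viterbo \cite{OV} exclude embeddings into manifolds with vanishing symplectic homology. That part of their paper builds on the independence of the filling proved in \cite{CFO}, which presupposes the Chern class condition. Albers and McLean \cite{AM} give further nondisplaceable examples under a topological assumption. Zhou's invariance theorems \cite{Zh1,Zh2} concern fillings with $c_1=0$ and $\pi_1$-injective boundary.

For some special $L$ the topology of all fillings is known, in much more detail than Theorem~\ref{main} provides. These include tori \cite{BGM,GKZ}, odd dimensional spheres \cite{KO,BSZ} and real projective spaces \cite{Zh3}. To our knowledge, Theorem~\ref{main} is new already for even dimensional spheres.

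{\em Remark }(the method).
In a filling with $b(W)\neq0$, Floer trajectories may travel deep into $W$. We show that those which do so have negative Chern number. This filters the Floer complex of $W$, and the graded pieces are copies of the complex of $W_0$. The equivariant complex carries an operator $\Gamma$ which acts on the $k$-th piece as $k$ times the equivariant parameter. A polynomial in $\Gamma$ then turns cycles for $W_0$ into cycles for $W$, and a divisor equation applied to these cycles gives $c_1(W)=0$ over $\Q$.

Several ingredients are borrowed. The operator $\Gamma$ is a version of Seidel's connection on equivariant Floer cohomology \cite{Se}, with $2c_1$ in place of the symplectic class. The neck stretching follows \cite{BO1,CO,Zh1}. The use of Goodwillie's theorem to produce null classes goes back to Viterbo \cite{Vi1}, and for inessential manifolds to Frauenfelder and Pajitnov \cite{FP} and Zhao \cite{Zhao}. The new step is to combine $\Gamma$ with the filtration.

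{\em Remark }(limits of the results).
Exactness of the filling is needed in Theorem~\ref{main}, as blowing up a point shows. So is some bound on the dimension: $S^*\R P^2$ has a Stein filling diffeomorphic to the disk bundle of Euler number $-4$ over $S^2$, whose first Chern class has infinite order.

We do not settle the displacement problem for every $L$. For $n\geq4$, a displaceable embedding would have to be noninjective on $\pi_1$, and $L$ would have to be rationally essential and not aspherical, with $b_1(L)>0$ and spin universal cover. Below dimension four we treat only $S^3$.

\section{The Chern class of a filling}\label{sec:chern}

Let $W$ be a filling of $(\Sigma,\xi,\tau)$ and let $\alpha$ be a contact form. The completion $\hat W$ contains the symplectization $\bigl((0,\infty)\times\Sigma,r\alpha\bigr)$, and we put $r=0$ on its complement. Moving the boundary along the Liouville flow, we may assume that $W=\{r\leq1\}$.

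On the symplectization $T\hat W=\xi\oplus\C$, so $\tau$ defines a section of $(\det_\C T\hat W)^{\otimes2}$ over $\{r\geq1/4\}$. A generic extension vanishes along a closed cooriented submanifold
$$
Z\subset\{r<1/4\}
$$
of codimension two. The class $b(W)$ is dual to $Z$, and its image in $H^2(W;\Q)$ is $2c_1(W)$.

Let $x$ be a nondegenerate Reeb or Hamiltonian orbit in $\{r\geq1/4\}$. In a unitary trivialization along $x$, the section $\tau$ becomes a map $g\colon S^1\to\C^*$. We define $\mu^\tau(x)$ as the Conley--Zehnder index in this trivialization minus $\deg g$. A change of trivialization changes both terms by the same amount. If $u$ is a disk spanning $x$, then the Conley--Zehnder index with respect to $u$ is
\begin{equation}\label{disk}
\mu^\tau(x)+u\cdot Z .
\end{equation}

{\em Example. }
The tangent bundle of $T^*L$ is the complexification of the vertical distribution. The square of its determinant therefore has a positive real section. This defines a grading of $S^*L$ with $b(D^*L)=0$, where $D^*L$ is the unit disk bundle. For a bumpy metric, $\mu^\tau(\gamma)$ is the Morse index of the corresponding closed geodesic, see \cite[Lemma 2.1]{CM}. Hence $S^*L$ is index-positive for $n\geq4$. So is $S^*S^3$, because all closed geodesics of a bumpy metric near the round one have index at least two. The coorientation of $S^*L$ plays no role, since the fibrewise antipodal map reverses it.

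\begin{lemma}\label{indep}
Assume that $n\geq4$ or $L=S^3$, and let $S^*L\subset V$ be an exact contact embedding bounding $W$. If $b(W)$ vanishes on all disks with boundary in $S^*L$, then
$$
HF(S^*L,V)\cong HF(S^*L,T^*L)\neq0 .
$$
If $b(W)=0$, this is an isomorphism of groups graded by means of $\tau$.
\end{lemma}

\textbf{Proof: }
We use \cite[Theorem 1.14]{CFO}. It states that Rabinowitz Floer homology is the same for all fillings with the following two properties: $c_1$ vanishes on $\pi_2$, and for a given contact form the Reeb orbits contractible in the filling are nondegenerate and have index greater than $3-n$ with respect to spanning disks. By (\ref{disk}) and the example, both $W$ and $D^*L$ have these properties. The isomorphism identifies the generators of the two complexes. If $b(W)=0$, then $u\cdot Z=0$ for every cylinder $u$, so $\mu^\tau$ grades both complexes. Nonvanishing is \cite[Corollary 1.12]{CFO}.
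\hfill$\square$

\begin{lemma}\label{top}
If a displaceable exact contact embedding of $(\Sigma,\xi,\tau)$ bounds $W$, then $c_1(W)$ is torsion.
\end{lemma}

\textbf{Proof: }
Let $\phi$ displace $\Sigma$. If $\phi(\Sigma)$ were contained in ${\rm int}\,W$, then so would be $\phi(W)$, which is impossible because $\phi$ preserves volume. Since $\Sigma$ is connected, $\phi(\Sigma)\cap W=\emptyset$. Likewise $\Sigma\cap\phi(W)=\emptyset$, and hence $\phi(W)\cap W=\emptyset$.

As $\phi$ is isotopic to the identity, the map
$$
H_2(W)\to H_2(V,V\setminus{\rm int}\,W)=H_2(W,\Sigma)
$$
vanishes. So the image $2c_1(W)$ of $b(W)$ in $H^2(W;\Q)$ is zero.
\hfill$\square$

\section{Equivariant Floer homology with weights}\label{sec:floer}

In this section we define the operator $\Gamma$ and prove the divisor equation. We rely on the standard transversality, gluing and orientation theory for equivariant Floer homology, for which see \cite{BO2,GH}. Coefficients are rational unless stated otherwise.

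Let $W$, $Z$ and $r$ be as in Section~\ref{sec:chern}, with $\alpha$ nondegenerate, and let $\kappa$ be the smallest period of a closed Reeb orbit. We fix the following data.
\begin{itemize}
\item An integer $N\geq0$ and the function $f(z)=\sum_{j=0}^Nj|z_j|^2$ on $S^{2N+1}\subset\C^{N+1}$. It has one critical circle of each index $0,2,\dots,2N$.
\item A function $h(r)$ with $h=0$ for $r\leq1$, $h''>0$ for $1<r<2$, and $h'=\beta$ for $r\geq2$. The {\em slope} $\beta$ is not a period.
\item A small perturbation $H_{z,t}$ of $h$, supported near the nonconstant orbits, which makes these orbits nondegenerate whenever $z$ is critical.
\item Compatible almost complex structures $J_{z,t}$. They are generic on $\{1<r<2\}$, independent of $(z,t)$ elsewhere, and cylindrical on $\{2/3\leq r\leq1\}$ and on $\{r\geq2\}$.
\item A generic complex linear form $\ell\colon\C^{N+1}\to\C$. In particular, $\ell$ has no zero on a critical circle.
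\end{itemize}
Both $H$ and $J$ are invariant under $(z,t)\mapsto(e^{2\pi i\theta}z,t+\theta)$. We also take $Z$ in general position with respect to the evaluation maps below.

Consider pairs $z\colon\R\to S^{2N+1}$, $u\colon\R\times S^1\to\hat W$ solving
\begin{equation}\label{floer}
\dot z=\nabla f(z),\qquad
\p_su+J_{z(s),t}(u)\bigl(\p_tu-X_{H_{z(s),t}}(u)\bigr)=0 .
\end{equation}
The group $\R$ acts by translation, and $\theta\in S^1$ sends $(z,u)$ to $(e^{2\pi i\theta}z,u(\cdot,\cdot-\theta))$. A {\em generator} $p$ is the $S^1$-orbit of a pair $(z,x)$, where $z$ is critical of index $2j$ and $x$ is a nonconstant one-periodic orbit of $H_z$. We put $|p|=2j+\mu^\tau(x)$. There are finitely many generators. If $x$ comes from the Reeb orbit $\gamma$, then $\mu^\tau(x)$ equals $\mu^\tau(\gamma)$ or $\mu^\tau(\gamma)+1$.

Let $\MM(p,q)$ be the space of solutions converging to $p$ at $s=+\infty$ and to $q$ at $s=-\infty$, divided by $S^1$ but {\em not} by $\R$.

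A {\em plane} is a finite energy solution for which $u(s,\cdot)$ converges at $-\infty$ to a point of $\{r<3/4\}$, its {\em centre}. No condition is imposed on $z(-\infty)$. Near the centre, $u$ is an ordinary holomorphic disk. For a generic map $\sigma$ from a closed oriented $d$-manifold to $\{r<3/4\}$, let $\MM(p;\sigma)$ be the space of planes converging to $p$ with centre on $\sigma$, again divided by $S^1$. Near a solution with $u\cdot Z=m$ we have
\begin{equation}\label{dim}
\dim\MM(p,q)=|p|-|q|+m,\qquad
\dim\MM(p;\sigma)=|p|-n+d+m .
\end{equation}

Write $\mathcal A(x)=\int x^*\lambda-\int H\,dt$ for the action. Since gradient lines of $f$ have bounded length, the energy satisfies
\begin{equation}\label{energy}
0\leq E\bigl(u|_{s\leq s_0}\bigr)\leq
\mathcal A\bigl(u(s_0,\cdot)\bigr)-\mathcal A\bigl(u(-\infty,\cdot)\bigr)+\delta ,
\end{equation}
where $\delta$ tends to zero with the perturbation $H-h$. The monotonicity lemma gives $\hbar>0$ such that a holomorphic curve which crosses $\{3/4\leq r\leq1\}$, and has at most one very short boundary loop there, has area at least $\hbar$. We choose the perturbation so small that $\delta<\min(\kappa/3,\hbar)$ and all generators have action greater than $\kappa/2$.

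With this choice no breaking occurs at constant orbits. For $\MM(p,q)$ this is immediate from (\ref{energy}). For planes, a very short loop $u(s_0,\cdot)$ near a constant orbit bounds a disk $u|_{s\leq s_0}$ of energy less than $\hbar$. This disk stays in $\{r<1\}$, so it is holomorphic, and by exactness it shrinks to the centre as the loop shrinks. The maximum principle holds on $\{r\geq2\}$, and exactness excludes bubbling. Thus the quotients of our moduli spaces by $\R$ are compact up to breaking at generators.
\medskip

{\bf The weighted complex. }
Let $C$ be the vector space with basis $T^kp$, where $k\in\Z$ and $p$ is a generator. We call $k$ the {\em weight} and give $T^kp$ the degree $|p|+k$. In each of the following three operators, a solution $(z,u)$ from $p$ to $q$ sends $T^kp$ to a multiple of $T^{k-u\cdot Z}q$, with the sign given by coherent orientations.
\begin{itemize}
\item The differential $\p$ counts isolated points of $\MM(p,q)/\R$.
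\item The operator $U$ counts points with $\ell(z(0))=0$ in the two-dimensional part of $\MM(p,q)$.
\item The operator $\Gamma$ is the sum of two counts in the two-dimensional part of $\MM(p,q)$. The first counts points with $\ell(z(0))=0$, each with multiplicity
$$
w(u):=k-u|_{s\geq0}\cdot Z .
$$
The second counts points whose unique representative with $\ell(z(0))\in(0,\infty)$ satisfies $u(0,0)\in Z$.
\end{itemize}
The sign of the last count depends on a coorientation of the ray $(0,\infty)\subset\C$, which is fixed in the proof below. By (\ref{dim}), $\p$ has degree $-1$, while $U$ and $\Gamma$ have degree $-2$. Setting $T=1$ recovers the usual positive equivariant Floer complex.

For $d\leq2$ we define $\varphi_\sigma\colon C_{n+1-d}\to\Q$ by letting $\varphi_\sigma(T^kp)$ be the number of isolated points of $\MM(p;\sigma)/\R$. By (\ref{dim}), these planes have $u\cdot Z=k$.

\begin{prop}\label{operators}
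\begin{description}
\item[(i)] $U$ and $\Gamma$ are chain maps, and they commute on homology.
\item[(ii)] There are linear maps $\Phi_d\colon H_{n+1-d}(C)\to H^d(W;\Q)$, $d=0,1,2$, such that $\langle\Phi_d[x],[\sigma]\rangle=\varphi_\sigma(x)$.
\item[(iii)] Every $x\in H_{n+1}(C)$ satisfies the divisor equation
$$
\Phi_2(\Gamma x)=\pm2\,\Phi_0(x)\,c_1(W) .
$$
\end{description}
\end{prop}

\textbf{Proof: }
The proof has four steps.

\textbf{Step 1: }\emph{$U$ and $\Gamma$ are chain maps.}

Let $\MM$ be the three-dimensional part of $\MM(p,q)$, and let $\tilde\MM$ be the same space before division by $S^1$. Consider the one-dimensional manifolds
\begin{align*}
A&=\{[z,u]\in\MM:\ell(z(0))=0\},\\
B&=\{(z,u)\in\tilde\MM:\ell(z(0))\in[0,\infty),\ u(0,0)\in Z\}.
\end{align*}
Along $A$ and $B$ the pair $(z(0),u(0,\cdot))$ cannot converge to a generator, because $\ell$ does not vanish on critical circles and the nonconstant orbits miss $Z$. The ends of $A$ and $B$ are therefore once broken solutions, with the circle $s=0$ in one of the two pieces. Counting the ends of $A$ gives $\p U=U\p$.

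The function $w$ on $A$ is locally constant, except for jumps by $\pm1$ where the loop $u(0,\cdot)$ meets $Z$. Rotating such a solution until the intersection occurs at $t=0$ identifies the jump points with $\p B$. Up to universal signs, the jump of $w$ and the boundary orientation of $B$ both equal the sign with which the family of loops $u(0,\cdot)$, parametrized by $A$, crosses $Z$. We coorient the ray so that the two contributions cancel.

It follows that the ends of $A$, counted with multiplicity $w$, and the ends of $B$ add up to zero. If a piece $u_1$ breaks off above the circle $s=0$, then $w$ is the multiplicity of the remaining piece for the input weight $k-u_1\cdot Z$. A piece breaking off below does not affect $w$. Hence $\p\Gamma=\Gamma\p$.

The cancellation involves only the pair $(z(0),u(0,\cdot))$, so it also applies to the moduli spaces in Steps 2 and 4.

\textbf{Step 2: }\emph{$U$ and $\Gamma$ commute on homology.}

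Let $U'$ be defined by a second generic linear form $\ell'$. A path from $\ell$ to $\ell'$ through forms without zeros on the critical circles gives a chain homotopy between $U$ and $U'$. Now count pairs consisting of a number $s_1\in\R$ and a solution which satisfies $\ell'(z(s_1))=0$ and is counted at $s=0$ as in the definition of $\Gamma$. In the one-dimensional moduli spaces, the ends with $s_1\to+\infty$ give $\Gamma U'$ and those with $s_1\to-\infty$ give $U'\Gamma$. The other ends involve $\p$. So the isolated pairs define a chain homotopy between $\Gamma U'$ and $U'\Gamma$. This proves (i).

\textbf{Step 3: }\emph{Assertion (ii) holds.}

The ends of the one-dimensional part of $\MM(p;\sigma)/\R$ show that $\varphi_\sigma\p=0$. Planes with centre on a bordism show that, on cycles, $\varphi_\sigma$ depends only on the oriented bordism class of $\sigma$. The dependence is additive, and oriented bordism agrees with integral homology in degrees $d\leq2$.

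\textbf{Step 4: }\emph{The divisor equation holds.}

Let $\sigma$ be a generic surface and let $T^kp$ have degree $n+1$. The planes in $\MM(p;\sigma)$ with $u\cdot Z=k$ form a three-dimensional manifold. Define $A$, $B$ and $w$ for this manifold as in Step 1, and note that now
$$
w(u)=u|_{s\leq0}\cdot Z .
$$
The jumps of $w$ cancel $\p B$ as before. The broken ends contribute $\varphi_\sigma(\Gamma T^kp)$ if the circle $s=0$ lies in the cylinder. If it lies in the plane, they contribute $\psi(\p T^kp)$, where $\psi$ is the corresponding weighted count of planes.

There is one further kind of end, at which the disk $u|_{s\leq0}$ shrinks to the centre. Along such an end suitable translates converge to a possibly broken plane. Denote its lowest piece by $(z_\infty,u_\infty)$.

Suppose first that the end belongs to $A$. Then $z_\infty(-\infty)$ is not a minimum of $f$. Otherwise $z(0)$ would approach the circle of minima, on which $\ell\neq0$. Missing the minima is a condition of codimension at least two, so generically the centre of $u_\infty$ does not also lie on $Z$. Thus $w=0$ near such ends, and they do not contribute.

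Suppose next that the end belongs to $B$. Then the centre of $u_\infty$ is one of the finitely many points $y$ of $\sigma\cap Z$. This condition has codimension two. So the limit is unbroken, it is one of the planes counted by $\varphi_y(T^kp)$, and $z_\infty(-\infty)$ is a minimum.

Conversely, take such a plane and a local slice $(z_v,u_v)$, $v\in\R^2$, through it for the action of $\R\times S^1$. For large $S$, let $\theta(v,S)$ be the rotation which makes $\ell(z_v(-S))$ positive. As $S\to\infty$, the maps
$$
v\mapsto u_v\bigl(-S,-\theta(v,S)\bigr)
$$
converge in $C^1$ to the map sending $v$ to the centre of $u_v$, which is transverse to $Z$. Hence for each large $S$ exactly one small $v$ is mapped to $Z$. So the plane is the limit of exactly one end of $B$. Up to a universal sign, this end is counted with the sign of the plane times the intersection sign of $\sigma$ and $Z$ at $y$.

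For a cycle $x$ the term $\psi(\p x)$ vanishes, and $\varphi_y(x)=\Phi_0[x]$ for all $y$ by Step 3. Adding up the ends gives
$$
\varphi_\sigma(\Gamma x)=\pm(\sigma\cdot Z)\,\Phi_0[x] .
$$
Since $\sigma\cdot Z=\langle2c_1(W),[\sigma]\rangle$, this proves (iii).
\hfill$\square$
\medskip

The maps $\Phi_d$ have a familiar meaning. For $T=1$, the direct limit of $H(C)$ over $N$ and $\beta$ is positive equivariant symplectic homology. It fits into a long exact sequence with (\ref{canonical}), whose connecting map intertwines $U$ with $[\C P^j]\mapsto[\C P^{j-1}]$, see \cite{BO2,GH}. For Hamiltonians vanishing on $W$, the connecting map counts planes with centre on a cycle in $W$, see \cite[Section 2]{Zh1} and \cite[Section 3]{Zh2}. Thus $\Phi_d$ is its component in $H^d(W)\otimes[\C P^0]$.

If $W_0$ is a filling with $b(W_0)=0$, then $u\cdot Z=0$ for all cylinders and planes in $\hat W_0$. We denote the weight zero part of its complex by $C^0$. This is the ordinary positive equivariant complex of $W_0$, graded by $\tau$.

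\begin{lemma}\label{tower}
Let $a\in H^d(W_0;\Q)$ be null, $d\leq2$, and let $M\geq0$. If $N$ and $\beta$ are large enough, then for every regular choice of the remaining data there is a cycle $y\in C^0_{n+1-d+2M}$ with $\Phi_d[U^My]=a$.
\end{lemma}

\textbf{Proof: }
The class $a\otimes[\C P^M]$ dies at a finite stage $(N,\beta)$ of the direct limit. By exactness it is the image of some $[y]$ under the connecting map. Then $[U^My]$ is mapped to $a\otimes[\C P^0]$.
\hfill$\square$

\section{Index computations}\label{sec:index}

In this section we prove the three theorems. We assume that $|\gamma|>0$ for all closed Reeb orbits of $\alpha$, and that $W_0$ is a filling with $b(W_0)=0$.

Fix $N$, $H$ and finitely many generic points and loops $\sigma$ in the collar $\{2/3<r<3/4\}$. We call these the {\em test cycles}. Stretch the neck along $\{r=1/2\}$ to length $R\in\mathbb N$, changing $J$ only in $\{1/3<r<2/3\}$. We use the same data on $\{r\geq1/4\}$ for $W$ and $W_0$. Only countably many genericity conditions arise, so we may impose them for both fillings, for all $R$, and for the limit $R=\infty$.

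\begin{prop}\label{stretch}
If $R$ is large, then every solution counted by $\p$, $U$, $\Gamma$, or by $\varphi_\sigma$ for a test cycle $\sigma$, either lies in $\{r>1/4\}$ or satisfies $u\cdot Z<0$.
\end{prop}

\textbf{Proof: }
The solutions in question belong to moduli spaces of dimension $e$, where $e=1$ for $\p$ and $\varphi_\sigma$, and $e=2$ for $U$ and $\Gamma$. Consider a sequence $(z_\nu,u_\nu)$ of them with $R_\nu\to\infty$, none of which lies in $\{r>1/4\}$. After passing to a subsequence, they have the same asymptotics and the same type of constraint. By (\ref{dim}) they also have the same intersection number $m=u_\nu\cdot Z$. It suffices to show that $m<0$.

We apply the compactness theorem of symplectic field theory \cite{BEHWZ}, in the form used for Floer trajectories in \cite[Section 5.2]{BO1} and \cite[Section 9.5]{CO}. A subsequence converges to a building of genus zero whose top level lies in the symplectization of $\Sigma$. Its components form a tree. We call a component {\em principal} if it lies on the path joining the ends $s=\pm\infty$. These components are the limits of translates of $u_\nu$ in $s$.

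\textbf{Step 1: }\emph{The principal components lie in the top level and are joined along generators. Their other punctures are negative ones, at Reeb orbits $\gamma_1,\dots,\gamma_j$ with $j\geq1$.}

The end $s=-\infty$ lies in the top level, since it is a generator or a point of a test cycle. Suppose that some principal component lies lower, and take the one closest to this end. It is attached to the next principal component at a negative puncture of the latter. Hence there are loops $u_\nu(s_\nu,\cdot)$ in the neck whose projections to $\Sigma$ converge to a Reeb orbit traversed backwards. Their action is at most $-\kappa/3+o(1)$. The action at $s=-\infty$ is nonnegative and $\delta<\kappa/3$, so this contradicts (\ref{energy}).

Breaking at constant orbits is excluded as in Section~\ref{sec:floer}. A component of the top level which is not principal is a holomorphic sphere with at most negative punctures, so it is constant by Stokes' theorem. Finally, the building has a lower level because the $u_\nu$ leave $\{r>1/4\}$. Thus $j\geq1$.

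\textbf{Step 2: }\emph{The dimensions of the moduli spaces of the principal components add up to at least $e$.}

These moduli spaces consist of punctured solutions of (\ref{floer}) modulo $S^1$, with punctures free to move. They are regular, since every solution converges at $s=+\infty$ to an orbit in the region $\{1<r<2\}$, where $J$ is generic. The group $\R$ acts freely on solutions with at least one puncture. This settles the case $e=1$.

For $e=2$, consider the component $(z,u)$ obtained as the limit of the untranslated sequence. If $\ell(z_\nu(0))=0$, then $\ell(z(0))=0$, which is a transverse condition of codimension two.

Otherwise we use the representatives with $\ell(z_\nu(0))>0$ and $u_\nu(0,0)\in Z$. Then $u$ has a puncture at $(0,0)$, and $\ell(z(0))\in[0,\infty)$. Let $e'$ be the dimension of the moduli space of $(z,u)$. Before division by $S^1$ the dimension is $e'+1$. Placing a puncture at $(0,0)$ defines a slice for the action of $\R\times S^1$, of dimension $e'-1$. For generic $\ell$, the condition on $\ell(z(0))$ has codimension one in this slice. Hence $e'\geq2$.

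\textbf{Step 3: }\emph{We have $m<0$.}

The section $\tau$ has no zeros on the symplectization. The dimension for a punctured solution is therefore given by (\ref{dim}), with $m$ replaced by minus the sum of $|\gamma|$ over its negative punctures. When we add over the principal components, the degrees of the intermediate generators cancel. The sum is $e-m-\sum_i|\gamma_i|$. By Steps 1 and 2,
$$
m\leq-\sum_{i=1}^j|\gamma_i|<0 .
$$
This completes the proof.
\hfill$\square$
\medskip

From now on $R$ is so large that Proposition~\ref{stretch} holds for both fillings. Let $C$ be the complex of $W$, and let $F_k\subset C$ be spanned by the basis elements of weight at least $k$. Index-positivity gives $|p|\geq4-n$ for all generators, so
\begin{equation}\label{bounded}
F_k\cap C_D=0\qquad\text{for }k\geq D+n .
\end{equation}
It is important that this bound is independent of $N$ and $\beta$.

\begin{cor}\label{filtration}
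\begin{description}
\item[(i)] The operators $\p$, $U$ and $\Gamma$ preserve each $F_k$. The map $T^kp\mapsto p$ identifies $F_k/F_{k+1}$ with $C^0$, compatibly with $\p$ and $U$.
\item[(ii)] $(\Gamma-kU)F_k\subset F_{k+1}$.
\item[(iii)] For a test cycle $\sigma$, the functional $\varphi_\sigma$ vanishes on $F_1$. On $F_0/F_1=C^0$ it agrees with the functional $\varphi_\sigma$ of $W_0$.
\end{description}
\end{cor}

\textbf{Proof: }
A solution in $\{r>1/4\}$ misses $Z$. By Proposition~\ref{stretch}, all solutions counted therefore have $u\cdot Z\leq0$, with equality precisely for those in $\{r>1/4\}$. For $W_0$ equality always holds. Since the data on this region are the same for both fillings, (i) and (iii) follow. A solution which misses $Z$ does not enter the second count in $\Gamma$, and it has $w(u)=k$ in the first. This gives (ii).
\hfill$\square$
\medskip

\textbf{Proof of Theorem~\ref{general}: }
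For $M\geq1$ consider the chain map of degree $-2M$
$$
\Pi_M:=\frac{(-1)^M}{M!}\,(\Gamma-MU)\circ\dots\circ(\Gamma-2U)\circ(\Gamma-U).
$$
By Corollary~\ref{filtration}(ii), $\Gamma$ vanishes on $F_0/F_1$, so $\Pi_M$ induces $U^M$ there. Applying the same statement to one factor after the other, we get
\begin{equation}\label{push}
\Pi_MF_1\subset F_{M+1} .
\end{equation}

\textbf{Step 1: }\emph{Let $M\geq D+n$ and let $y\in C^0_{D+2M}$ be a cycle, regarded as an element of weight zero in $C$. Then $x=\Pi_My$ is a cycle in $F_0\cap C_D$, and $x\equiv U^My$ modulo $F_1$.}

Since $y$ is a cycle in $F_0/F_1$, we have $\p y\in F_1$. By (\ref{push}), $\p x=\Pi_M\p y$ lies in $F_{M+1}\cap C_{D-1}$, which is zero by (\ref{bounded}).

\textbf{Step 2: }\emph{Assertion (b) holds.}

Put $D=n$ and $M=2n$, and choose $N$ and $\beta$ by Lemma~\ref{tower}. As test cycles take loops spanning $H_1(\Sigma;\Q)$, and then stretch the neck. The lemma gives a cycle $y\in C^0$ with $\Phi_1[U^My]=a$. Let $x$ be the cycle from Step 1. By Corollary~\ref{filtration}(iii), every test cycle satisfies
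$$
\langle\Phi_1[x],[\sigma]\rangle=\varphi_\sigma(x)=\langle a,[\sigma]\rangle .
$$
So $\Phi_1[x]\in H^1(W;\Q)$ extends $a|_\Sigma$.

\textbf{Step 3: }\emph{Assertion (a) holds.}

Put $K=2n$, $D=n+1+2K$ and $M=D+n$. Choose $N$ and $\beta$ by Lemma~\ref{tower} for the class $1$ and the exponent $K+M$. Take a point as test cycle and stretch the neck. We obtain a cycle $y\in C^0_{D+2M}$ with $\Phi_0[U^{K+M}y]=1$.

Let $x\in F_0\cap C_D$ be the cycle from Step 1, and put $x'=\Pi_Kx$. This is a cycle of degree $n+1$ which is congruent to $U^{K+M}y$ modulo $F_1$. Corollary~\ref{filtration}(iii) yields
$$
\Phi_0[x']=1 .
$$
On the other hand $\Gamma x\in F_1$, so $\Pi_K\Gamma x$ lies in $F_{K+1}\cap C_{n-1}=0$. Since $\Gamma$ and $U$ commute on homology,
$$
\Gamma[x']=[\Pi_K\Gamma x]=0 .
$$
The divisor equation in Proposition~\ref{operators} now shows that $c_1(W)=0$ in $H^2(W;\Q)$.
\hfill$\square$
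\medskip

\textbf{Proof of Theorem~\ref{main}: }
A simply connected $L$ is rationally inessential, and for $n=3$ it is $S^3$ by Perelman's theorem. So in all cases $S^*L$ is index-positive and $W_0=D^*L$ has $b(W_0)=0$. By Proposition~\ref{null} in the appendix, all classes in $H^0(W_0;\Q)$ and $H^1(W_0;\Q)$ are null. Moreover, $H^1(W_0;\Q)=H^1(S^*L;\Q)$ because $n\geq3$. The statements about $W$ therefore follow from Theorem~\ref{general}.

In the exact sequence
$$
H^1(W;\Q)\to H^1(S^*L;\Q)\to H^2(W,S^*L;\Q)\to H^2(W;\Q)
$$
the first map is onto, so the last one is injective. It sends $b(W)$ to $2c_1(W)=0$. Hence $b(W)=0$, and Lemma~\ref{indep} gives the statement about Floer homology.
\hfill$\square$
\medskip

\textbf{Proof of Theorem~\ref{disp}: }
We begin with (b) and (c). If the embedding were displaceable, then $c_1(W)$ would be torsion by Lemma~\ref{top}. In case (b) the exact sequence above gives $b(W)=0$. In case (c) every disk in $W$ with boundary in $S^*L$ can be closed up to a sphere by a disk in $S^*L$, so $b(W)$ vanishes on it. In both cases $HF(S^*L,V)\neq0$ by Lemma~\ref{indep}. This contradicts \cite[Theorem 1.2]{CF}.

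Now let $L$ be aspherical. By \cite{Ri} it suffices to prove that $SH(W;\Z_2)\neq0$. We use the constructions above with $N=0$, with $\Z_2$-coefficients and with $W_0=D^*L$, and we write $C(\beta)$ and $C^0(\beta)$ to indicate the slope.

Suppose that $SH(W;\Z_2)=0$. Then the unit lies in the image of the connecting map. So there is a slope $\beta_0$ such that, for every regular $J$, some cycle $x_0\in C_{n+1}(\beta_0)$ has $\Phi_0[x_0]=1$. There are finitely many generators, so $C_{n+1}(\beta_0)\subset F_{-K}$ for some $K\geq0$ independent of $J$.

By Viterbo's isomorphism \cite{Vi2,AS}, the direct limit of the groups $H_j(C^0(\beta))$ is $H_j(\Lambda L,L;\Z_2)$, where $\Lambda L$ is the free loop space. This group vanishes for $j>n$. Indeed, the component of contractible loops deformation retracts to $L$, and every other component is homotopy equivalent to a covering space of $L$. We can therefore choose slopes $\beta_0<\beta_1<\dots<\beta_{K+1}$ such that the continuation maps
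$$
H_j\bigl(C^0(\beta_i)\bigr)\to H_j\bigl(C^0(\beta_{i+1})\bigr)
$$
vanish for all $j>n$.

Use monotone homotopies which vanish on $\{r\leq1\}$, and weight their solutions by $T^{-u\cdot Z}$ as before. Estimate (\ref{energy}) remains valid, so the proof of Proposition~\ref{stretch} applies to them with $e=0$. Stretch the neck for these finitely many Hamiltonians and homotopies at once. Then the continuation maps of $W$ preserve the filtration and induce those of $W_0$ on the quotients.

Suppose that $x_i\in C_{n+1}(\beta_i)$ is a cycle in $F_k$, where $k=i-K\leq0$. Its image in $F_k/F_{k+1}$ is a cycle of $C^0(\beta_i)$ of degree $n+1-k>n$, so it becomes a boundary under continuation. Hence the continuation of $x_i$ is homologous to a cycle $x_{i+1}\in F_{k+1}$. After $K+1$ steps we reach a cycle $x_{K+1}\in F_1$. The connecting map commutes with continuation, so $\Phi_0[x_{K+1}]=1$. This contradicts Corollary~\ref{filtration}(iii).
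\hfill$\square$

\appendix

\section{Null classes in cotangent bundles}

The following proposition is known for the class $1$ when $L$ is spin and rationally inessential \cite{FP,Zhao}. The argument for manifolds whose universal cover is not spin is that of Albers, Frauenfelder and Oancea \cite{AFO}. We include the proof in the generality needed above.

\begin{prop}\label{null}
If $L$ is rationally inessential or its universal cover is not spin, then all classes in $H^0(D^*L;\Q)$ and $H^1(D^*L;\Q)$ are null.
\end{prop}

Denote by $\Lambda_0L$ the space of contractible loops. We use two theorems.

{\bf Viterbo's isomorphism. }
The contractible part of $SH^{S^1}_*(D^*L;\Q)$ is isomorphic to $H^{S^1}_*(\Lambda_0L;\eta)$, and (\ref{canonical}) corresponds to Poincar\'e duality on $L$ followed by the inclusion of the constant loops. Here $\eta$ is a local system of rank one. It restricts to $\Q^w$ on the constant loops, and it has monodromy $(-1)^{\langle w_2(L),A\rangle}$ along the loop of based loops given by $A\in\pi_2(L)$.

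We refer to \cite{Vi2,AS} for the isomorphism, to \cite{Ab} for the local system on a general closed manifold, and to \cite{Vi2,ACF,Zhao} for the equivariant form. The passage to the equivariant form does not depend on the local system. One defines the chain map in families over $S^{2N+1}$ and filters by the index of $f$, and on each graded piece one recovers the nonequivariant isomorphism.

{\bf Goodwillie's theorem }\cite[Corollary V.3.3]{Go}.
A $2$-connected map $X\to Y$ induces an isomorphism $\hat H_*(\Lambda X)\to\hat H_*(\Lambda Y)$ on rational periodic $S^1$-equivariant homology. This theory comes with natural maps $\hat H_i\to H^{S^1}_{i+2j}$ for all $j\geq0$. For a space $X$ with trivial action we have $\hat H_i(X)=\prod_{k\in\Z}H_{i+2k}(X;\Q)$, and these maps send $c\in H_i(X;\Q)$ to $c\otimes[\C P^j]$.
\medskip

\textbf{Proof of Proposition~\ref{null}: }
Suppose first that the universal cover is not spin, so that $w_2(L)$ is nonzero on $\pi_2(L)$. Then $\eta$ is nontrivial on the fibre $\Omega_0L$ of the evaluation map $\Lambda_0L\to L$. The group $H_*(\Omega_0L;\eta)$ is the anti-invariant part of the rational homology of a connected double cover. Since $\Omega_0L$ is a connected $H$-space, the deck transformation is homotopic to the identity, and this group vanishes. By the Serre spectral sequence, $H_*(\Lambda_0L;\eta)$ and $H_*^{S^1}(\Lambda_0L;\eta)$ vanish as well. So every class is null.

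We may now assume that $w_2(L)$ vanishes on $\pi_2(L)$ and that $L$ is rationally inessential. Then $\eta$ is the pullback of $\Q^w$ under the evaluation map. A class $a\in H^d(L;\Q)$ with $d\leq1$ is pulled back from $B\pi_1L$. Hence its Poincar\'e dual $c=a\cap[L]$ maps to zero in $H_{n-d}(\pi_1L;\Q^w)$.

If $L$ is orientable, apply Goodwillie's theorem to $L\to B\pi_1L$. The image of $c$ in $\hat H_*(\Lambda B\pi_1L)$ vanishes by naturality, hence so does its image in $\hat H_*(\Lambda L)$. Therefore $c\otimes[\C P^j]$ vanishes in $H_*^{S^1}(\Lambda_0L;\Q)$ for every $j$.

If $L$ is not orientable, let $L'$ be its orientation cover. The class $c$ is the image of an anti-invariant class $c'\in H_{n-d}(L';\Q)$, which maps to zero in $H_{n-d}(\pi_1L';\Q)$. The preceding argument shows that $c'\otimes[\C P^j]$ vanishes in $H_*^{S^1}(\Lambda_0L';\Q)$. Projecting to $H_*^{S^1}(\Lambda_0L;\eta)$ gives the same for $c\otimes[\C P^j]$. In both cases $a$ is null by Viterbo's isomorphism.
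\hfill$\square$

\end{document}
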